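\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Uniqueness and a reconstruction formula for a 3-d phaseless inverse
scattering problem with a potential of arbitrary sign}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A real compactly supported potential in the 3-d Schr\"{o}dinger equation is to
be found from the modulus of the scattered field of point sources. Klibanov and
Romanov solved this problem for nonnegative $C^4$ potentials, with sources and
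detectors on parallel circles of a sphere. Here the sign condition is removed.
It is proved that an arbitrarily small open part of the same data determines
every bounded potential of bounded variation supported inside the sphere. For
almost every orientation of the circles, boundedness alone is enough. For $C^4$
potentials of arbitrary sign, an explicit reconstruction formula via the inverse
Radon transform is obtained from the data for all pairs of points of the sphere.
\end{abstract}

\textbf{AMS classification codes:} 35R30, 35P25, 44A12.

\section{Introduction}

This paper concerns the phaseless inverse scattering problem raised by Chadan and
Sabatier in chapter 10 of \cite{CS}. A scattering experiment in quantum mechanics
records the intensity of the scattered wave but not its phase, and one asks
whether the potential can still be found. Klibanov and Romanov \cite{KR} gave an
answer for point sources and for potentials $q\in C^4$ with $q\geq0$. They showed
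that the high frequency limit of the data is the modulus of the Radon transform
of $q$ in each horizontal plane. The condition $q\geq 0$ is what allows one to
drop the modulus. Without it, arbitrarily many potentials can have the same
limit, see Remark 2.

We show that the sign condition is nevertheless unnecessary. Theorem 1 states that
a small part of the data of \cite{KR} determines a potential supported inside the
measurement sphere, even if it changes sign and is discontinuous. Theorem 2
extends the reconstruction formula to $C^4$ potentials of arbitrary sign. As far
as we know, these are the first results in which the modulus of the scattered
field of single point sources, measured on a surface, determines a general
potential with no sign condition and no known background scatterer. Both results
depend on multiple scattering, since $q$ and $-q$ have identical data in the Born
approximation.

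A survey of the subject is given by Romanov \cite{Rom}. The other results known to
us for the modulus of the \emph{scattered} field use a sign condition or
additional experiments. Klibanov \cite[Theorem 2]{K} assumes that $q\geq0$ and
that $q\neq 0$ on the surface carrying the sources. The theorem of \cite{KR2} for
the Helmholtz equation requires a refractive index not less than 1. Novikov
\cite{Nov2} adds known scatterers, and Schotland and Yu \cite{SY} use
superpositions of incident waves and a nonnegative potential. More is known for
the modulus of the \emph{total} field, see Novikov \cite{Nov1}, Romanov and
Yamamoto \cite{RY}, and Xu, Zhang and Zhang \cite{XZZ}. For such data Wang and
Liao \cite{WL} have recently proved uniqueness and optimal stability at one
frequency. There the incident wave serves as a reference wave. Our data contain no
reference wave.

Several ideas come from earlier work. The ellipsoidal means are those of
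\cite{KR}. The observation that the scattered field has finitely many zeros in the
physical half-plane if the line integral of $q$ is not zero, so that the phase is
known up to a rational factor, is taken from \cite{K}, see also \cite{KS}. That
analytic dependence on further variables restricts such factors is familiar from
Fourier phase retrieval \cite{BS}. Identity (\ref{4.2}) is an analog of the
transport of intensity equation \cite{T}. Maximal estimates were used for the
almost everywhere recovery of rough potentials in \cite{AFR}. The main new point
is that double scattering contributes to the data a variance, whose positivity
reveals the missing sign.

Section 2 contains the statements. Theorems 1 and 2 are proved in sections 3 and
4. The proofs rest on three lemmas, which are stated in subsection 3.1 and proved
in sections 5--7.

\section{The Main Results}

Let $\Omega=\{|x|<B\}\subset\R^3$ and $S=\partial\Omega$. All potentials are real
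valued and satisfy
\begin{equation}
q\in L^\infty(\R^3),\qquad q=0\ \text{ in }\R^3\setminus\Omega. \label{2.1}
\end{equation}
For a source position $y\in S$ and a frequency $k>0$, the forward problem is
\begin{equation}
\Delta_xu+k^2u-q(x)u=-\delta(x-y),\qquad
\partial_{|x|}u+iku=o(|x|^{-1}),\quad |x|\to\infty. \label{2.2}
\end{equation}
It has a unique solution, see, e.g., \cite[Chapter 3]{DZ}. We write
\[
u=u_0+u_{sc},\qquad u_0=\frac{e^{-ik\rho}}{4\pi\rho},\qquad \rho=|x-y|.
\]
Consider the set of all pairs and the set of horizontal pairs,
\[
\cP=\{(x,y)\in S\times S:\ x\neq y\},\qquad \cH=\{(x,y)\in\cP:\ x_3=y_3\}.
\]
They are connected real analytic manifolds of dimensions 4 and 3.

\medskip
\textbf{Phaseless Inverse Scattering Problem.} \emph{Let $\Gamma\subset\cP$ and
$\cK\subset(0,\infty)$. Find $q$, given the function}
\begin{equation}
f(x,y,k)=|u_{sc}(x,y,k)|,\qquad (x,y)\in\Gamma,\quad k\in\cK. \label{2.3}
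\end{equation}

We identify a pair $c=(x,y)\in\cP$ with the oriented line $\{m+te:t\in\R\}$, where
$m=(x+y)/2$ and $e=(x-y)/\rho$. Here $m\perp e$ and $\rho^2=4(B^2-|m|^2)$. The line
meets $S$ at an angle whose sine is $\rho/2B$, so that
$dS_x\,dS_y=4B^2\,de\,dm$. Denote
\[
Xq=\int_\R q(m+te)\,dt,\qquad \varphi=\tfrac12Xq .
\]
On $\cH$ we use the coordinates $(a,\alpha,n)$, $a^2+n^2<B^2$, defined by
\begin{equation}
e=(-\sin\alpha,\cos\alpha,0),\qquad m=n\nu+(0,0,a),\qquad
\nu=(\cos\alpha,\sin\alpha,0), \label{2.4}
\end{equation}
and the measure $dc=da\,d\alpha\,dn$. For fixed $a$ the function $Xq$ is the 2-d
Radon transform $R$ of $q(\cdot,\cdot,a)$, whose inverse is explicit \cite{Nat}.
The theorem of \cite{KR} concerns $\Gamma=\cH$, $\cK=(0,\infty)$ and states that
\begin{equation}
q(\cdot,\cdot,a)=8\pi R^{-1}\Big\{\rho\lim_{k\to\infty}kf\Big\}
\qquad\text{if }q\in C^4(\R^3)\text{ and }q\geq0. \label{2.5}
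\end{equation}

\medskip
\textbf{Theorem 1.} \emph{Let $q_1,q_2$ be real bounded potentials with compact
supports in $\Omega$, and let $f_1,f_2$ be their data. Let $\cK\subset(0,\infty)$
be any bounded infinite set. Suppose that $f_1=f_2$ on $\Gamma\times\cK$. Then
$q_1=q_2$ almost everywhere in each of the following cases.}

(a) \emph{$\Gamma$ is a subset of $\cH$ of positive measure, and
$q_1,q_2\in BV(\R^3)$.}

(b) \emph{$\Gamma$ is a subset of $\cH$ of positive measure, and the direction of
the $x_3$-axis does not belong to a certain null subset of the unit sphere, which
depends only on $q_1,q_2$.}

(c) \emph{$\Gamma$ is a subset of $\cP$ of positive measure.}

\medskip
\textbf{Remark 1.} Case (a) includes piecewise smooth potentials. Cases (b) and
(c) require no regularity. For $q\geq0$, Lemma 3 below shows that formula
(\ref{2.5}) itself remains true in cases (a) and (b), with the limit existing for
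almost all pairs.

\medskip
To state the reconstruction formula, we fix $\eta\in C_0^\infty(0,\infty)$ with
$\int\eta=1$ and extract two functions on $\cP$ from the data:
\begin{equation}
\psi=\lim_{k\to\infty}4\pi\rho kf,\qquad
\Lambda=\lim_{K\to\infty}\frac1K\int_0^\infty\eta\Big(\frac kK\Big)
k^2\big[(4\pi\rho kf)^2-\psi^2\big]\,dk. \label{2.6}
\end{equation}
A function $g$ on $\cP$ is a function of an oriented line. Hence, it is also
defined for nearby pairs $(x,y)\in\R^3\times\R^3$. With this understanding, put
\[
D_jg=(\nabla_x\cdot\nabla_y)^j\Big(\frac{g}{|x-y|}\Big)\Big|_{\cP},\qquad j=1,2.
\]
On the set $\{\psi>0\}$ define
\begin{equation}
H=\Lambda+\frac{\psi^4}{12}-\frac{\rho^4}{4}(D_1\psi)^2+\rho\,\psi D_1\psi
+\frac{\rho^3}{4}\,\psi D_2\psi. \label{2.7}
\end{equation}

\medskip
\textbf{Theorem 2.} \emph{Let a real potential $q\in C^4(\R^3)$ vanish outside of
$\Omega$. Then the limits (\ref{2.6}) exist for every pair in $\cP$. The function
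$\psi$ is continuous, and it is of class $C^4$ where it is positive. For every
connected component $U$ of the set $\{\psi>0\}\subset\cP$ the integral
\begin{equation}
J_U=\int_U\frac{H}{\rho^2\psi^2}\,dS_x\,dS_y \label{2.8}
\end{equation}
exists in $[-\infty,\infty]$ and is not zero. Put $\sigma=\sgn J_U$ on each $U$,
and $\sigma=0$ where $\psi=0$. Then $Xq=2\sigma\psi$. Therefore, for all
$a\in(-B,B)$}
\begin{equation}
q(\cdot,\cdot,a)=8\pi R^{-1}\Big\{\sigma\rho\lim_{k\to\infty}kf\Big\}.
\label{2.9}
\end{equation}

\medskip
\textbf{Remark 2.} For $q\geq0$ formula (\ref{2.9}) turns into (\ref{2.5}). In
general $\psi$ alone does not determine $q$, even up to a sign. Indeed, take $N$
nonzero even functions in $C_0^\infty(-B,B)$ with disjoint supports. By the Abel
inversion formula they are, as functions of $|m|$, the transforms $Xq_j$ of smooth
radial potentials supported in $\Omega$. All $2^N$ potentials $\sum\pm q_j$ have
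the same $\psi$.

\medskip
\textbf{Remark 3.} Theorem 2 allows the support of $q$ to touch $S$, as in
\cite{KR}, but it uses all pairs to find $\sigma$. We have not proved that
horizontal pairs suffice when $q$ changes sign and its support touches $S$. Nor
have we proved that the exceptional set in Theorem 1(b) is empty.

\section{Proof of Theorem 1}

In subsection 3.1 we collect the necessary facts about the forward problem. In
subsection 3.2 we show that $q_2=\pm q_1$, and in subsection 3.3 we exclude the
minus sign. We often use the fact that a real analytic function on $\cH$ which
vanishes on a set of positive measure vanishes identically.

\subsection{The Born series}

Put $\kappa=ik$, $G(z)=e^{-\kappa|z|}/(4\pi|z|)$ and $v=u_{sc}/u_0$, so that
$|v|=4\pi\rho f$. We allow $\kappa$ to be complex and denote
$\C_+=\{\re\kappa\geq0\}$. The Born series is $v=\sum_{j\geq1}(-1)^jv_j$, where
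$v_j=v_j[q,\dots,q]$ and
\begin{equation}
v_j[g_1,\dots,g_j]=\frac{1}{G(x-y)}\int G(x-z_1)g_1(z_1)G(z_1-z_2)\cdots
g_j(z_j)G(z_j-y)\,dz. \label{3.1}
\end{equation}
This expression does not change if $G$ is replaced with
$\tilde G(z)=e^{\kappa e\cdot z}G(z)$, and $|\tilde G(z)|\leq1/(4\pi|z|)$ in
$\C_+$. The operator in $L^2(\Omega)$ with the kernel $\kappa\tilde G(z-z')$ is
entire in $\kappa$ and has norm $O(|\kappa|)$ in $\C_+$. It is uniformly bounded
on the imaginary axis, since the free resolvent has norm $O(1/|k|)$ in
$L^2(\Omega)$ \cite[Theorem 3.1]{DZ}. By the Phragm\'{e}n--Lindel\"{o}f theorem it
is uniformly bounded in $\C_+$. Hence, for $j\geq2$ and $\kappa\in\C_+$
\begin{equation}
|v_j[g_1,\dots,g_j]|\leq\Big(\frac{C}{|\kappa|}\Big)^{j-1}
\Big\|\frac{g_1}{|\cdot-x|}\Big\|_{L^2}\Big\|\frac{g_j}{|\cdot-y|}\Big\|_{L^2}
\prod_{1<i<j}\|g_i\|_{L^\infty}. \label{3.2}
\end{equation}
In particular, the series converges for large $\kappa\in\C_+$.

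Suppose that $\supp q\subset\Omega'=\{|z|<B'\}$, where $B'<B$. Let $\mathcal G$ be
the operator in $L^2(\Omega')$ with the kernel $G(z-z')$. Then
\[
u_{sc}=-\int_{\Omega'} G(x-z)q(z)\big[(I+\mathcal Gq)^{-1}G(\cdot-y)\big](z)\,dz.
\]
By the analytic Fredholm theorem, $v$ is meromorphic in $\kappa\in\C$, and its
poles lie in a discrete set independent of the pair. For $\kappa$ outside of this
set, $v$ is real analytic on $\cP$. Also, $v(\bar\kappa)=\overline{v(\kappa)}$.

For real $\kappa>0$ we use the Feynman--Kac form of (\ref{3.1}). Let
$\ell(s)=y+s(x-y)$. Let $\beta_s$, $s\in[0,1]$, be the Brownian bridge in $\R^3$.
Its components are independent centered Gaussian processes with the covariance
$\gamma(s,s')=\min(s,s')-ss'$. We have
\[
G(z)=\int_0^\infty e^{-\kappa^2T}(4\pi T)^{-3/2}e^{-|z|^2/4T}\,dT.
\]
Let $T$ be a random variable independent of $\beta$, whose density is this
integrand at $z=x-y$ divided by $G(x-y)$. Substitute the integral for each factor
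$G$ in (\ref{3.1}) and take the sum of the $j+1$ times as a new variable. We obtain
\begin{equation}
v_j=\frac{\E Y^j}{j!},\qquad Y=T\int_0^1q\big(\ell(s)+\sqrt{2T}\beta_s\big)\,ds.
\label{3.3}
\end{equation}
Since $\E T^j=e^{\kappa\rho}\big(-\frac1{2\kappa}\partial_\kappa\big)^j
e^{-\kappa\rho}$, we have, locally uniformly on $\cP$,
\begin{equation}
\E T=\frac{\rho}{2\kappa},\qquad \Var T=\frac{\rho}{4\kappa^3},\qquad
\E T^j=\Big(\frac{\rho}{2\kappa}\Big)^j\big(1+O(\kappa^{-1})\big). \label{3.4}
\end{equation}

For $q\in C^4$ denote $I_j=\int_0^1s^j(1-s)^j(\Delta^jq)(\ell(s))\,ds$, $j=0,1,2$.
Thus $\varphi=\rho I_0/2$. Put
\begin{equation}
A_2=\frac{\rho^2}{4}I_1,\qquad A_3=\frac\rho4I_1+\frac{\rho^3}{16}I_2,
\label{3.5}
\end{equation}
\begin{equation}
V=\frac\rho4I_0^2+\frac{\rho^3}{4}\int_0^1\!\!\int_0^1\gamma(s,s')\,
\nabla q(\ell(s))\cdot\nabla q(\ell(s'))\,ds\,ds'. \label{3.6}
\end{equation}

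\medskip
\textbf{Lemma 1.} \emph{Let $q\in C^4(\R^3)$ satisfy (\ref{2.1}). For each pair
in $\cP$ there is a compactly supported function $w\in C[0,\infty)$ with
$w(0)=A_3$ such that
\begin{equation}
v_1=\frac{\varphi}{\kappa}+\frac{A_2+\hat w(\kappa)}{\kappa^2},\qquad
\hat w(\kappa)=\int_0^\infty w(\tau)e^{-\kappa\tau}\,d\tau. \label{3.7}
\end{equation}
In $\C_+$ we have $|\kappa v_1-\varphi|\leq C(B)\|q\|_{C^4}/|\kappa|$ and, as
$\kappa\to\infty$,}
\begin{equation}
v+v_1=\frac{\varphi^2}{2\kappa^2}+\frac{1}{\kappa^3}
\Big(\varphi A_2+\frac V2-\frac{\varphi^3}{6}\Big)+o(|\kappa|^{-3}). \label{3.8}
\end{equation}

\medskip
For a rough potential a part of this expansion survives in a weak sense. Since
$\rho^2s(1-s)=B^2-|\ell(s)|^2$, we have for $q\in C^4$
\begin{equation}
4\rho A_2=\rho^3I_1=X\big[(B^2-|z|^2)\Delta q\big]. \label{3.9}
\end{equation}
Let $\mu_j(a,\alpha,n)=\int t^jq(m+te)\,dt$, so that $\mu_0=2\varphi$. On $\cH$
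formula (\ref{3.9}) becomes
\begin{equation}
4\rho A_2=(B^2-a^2-n^2)(\partial_a^2+\partial_n^2)\mu_0
-(\partial_a^2+\partial_n^2)\mu_2-2\mu_0. \label{3.10}
\end{equation}
For $q\in L^\infty$ we define the distribution $A_2$ on $\cH$ by (\ref{3.10}).

\medskip
\textbf{Lemma 2.} \emph{Let $q\in L^\infty$ have compact support in $\Omega$. As
$\kappa\to+\infty$ along the real axis,
\begin{equation}
\kappa(\kappa\E Y-\varphi)\to A_2,\qquad \kappa^2\E Y^2\to\varphi^2 \label{3.11}
\end{equation}
in the sense of distributions on $\cH$. Furthermore, there is $c_0>0$ such that
\begin{equation}
\liminf_{\kappa\to+\infty}\int\chi\,\kappa^3\Var Y\,dc\geq
c_0\int\chi\,\rho\,(\partial_n\varphi)^2\,dc \label{3.12}
\end{equation}
whenever $0\leq\chi\in C_0^\infty(\cH)$ and $\varphi$ is smooth near $\supp\chi$.}

\medskip
We call a bounded potential with compact support in $\Omega$ \emph{admissible} if
it has the following two properties.

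(A1) For almost every pair in $\cH$, $\kappa v\to-\varphi$ as $\kappa\to\infty$ in
$\C_+$.

(A2) For almost every $(\alpha,n)$, the function $a\mapsto\varphi(a,\alpha,n)$,
extended by zero, belongs to $BV(\R)$ or to $H^{1/2}(\R)$.

\medskip
\textbf{Lemma 3.} \emph{Let $q\in L^\infty$ have compact support in $\Omega$. Then
$q$ is admissible for almost every direction of the $x_3$-axis. If $q\in BV(\R^3)$,
then it is admissible for every direction.}

\medskip
Let $\cH_\omega=\{e\perp\omega\}$ be the set of horizontal pairs for the axis
$\omega\in S^2$. For $F\geq0$
\begin{equation}
\int_{S^2}\int_{\cH_\omega}F\,dc\,d\omega=2\pi\int_{\cP}F\,de\,dm. \label{3.13}
\end{equation}
Hence, in case (c) the set $\Gamma\cap\cH_\omega$ has positive measure for a set of
$\omega$ of positive measure. By Lemma 3, all three cases of Theorem 1 thus reduce
to the following one: \emph{$q_1,q_2$ are admissible and $\Gamma\subset\cH$ has
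positive measure.} We assume this in the rest of the section.

\subsection{Proof that $q_2=\pm q_1$}

Let $v^{(i)}$ and $\varphi_i$ correspond to $q_i$. We have $|v(ik)|^2=v(ik)v(-ik)$.
By analytic continuation, first in the pair and then in $\kappa$,
\begin{equation}
v^{(1)}(\kappa)v^{(1)}(-\kappa)=v^{(2)}(\kappa)v^{(2)}(-\kappa) \label{3.14}
\end{equation}
for every pair in $\cH$, as meromorphic functions on $\C$. Hence,
$|\varphi_1|=|\varphi_2|$ at each pair where the limit (A1) holds for both
potentials. Let $\Gamma_0$ be the set of such pairs with $\varphi_1\neq0$. If
$\Gamma_0$ is a null set, then $q_1=q_2=0$, since the Radon transform is injective.
So we assume that $\Gamma_0$ has positive measure.

Fix $c\in\Gamma_0$ and put $r=v^{(2)}/v^{(1)}$. This meromorphic function tends to
$\varphi_2/\varphi_1=\pm1$ as $\kappa\to\infty$ in $\C_+$. By (\ref{3.14}),
\begin{equation}
r(-\kappa)=1/r(\kappa). \label{3.15}
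\end{equation}
So $r$ has the same limit in the left half-plane. Therefore, $r$ is rational.

We now show that its coefficients can be chosen analytic on the whole of $\cH$. Fix
$\kappa_0$ so large that there are no poles on $(\kappa_0,\infty)$. Let $Z_J$ be
the set of pairs in $\cH$ for which the $2J+2$ functions
\begin{equation}
\kappa^jv^{(i)}(c,\kappa),\qquad 0\leq j\leq J,\quad i=1,2, \label{3.16}
\end{equation}
are linearly dependent on $(\kappa_0,\infty)$. This is the common zero set of the
determinants formed from their values at $2J+2$ points. These determinants are real
analytic on $\cH$. Since $\Gamma_0\subset\bigcup_JZ_J$, some $Z_J$ has positive
measure. For this $J$ all the determinants vanish identically.

The real valued analytic functions on $\cH$ form an integral domain. For each
$\kappa>\kappa_0$, regard (\ref{3.16}) as a vector with $2J+2$ entries in its field
of fractions. We have shown that these vectors span a proper subspace. So they are
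annihilated by a nonzero linear form. Clearing the denominators, we obtain
\begin{equation}
P_1(c,\kappa)\,v^{(2)}(c,\kappa)=P_2(c,\kappa)\,v^{(1)}(c,\kappa),\qquad c\in\cH,
\label{3.17}
\end{equation}
where $P_1,P_2$ are polynomials in $\kappa$, not both zero, with coefficients
analytic on $\cH$. In fact neither is zero, because $v^{(i)}(c,\cdot)\not\equiv0$
on $\Gamma_0$.

Let $p_1,p_2\not\equiv0$ be their leading coefficients. For almost every
$c\in\Gamma_0$ we have $p_1p_2\neq0$ and $r=P_2/P_1$. Hence, the degrees are equal,
and $p_2/p_1=\varphi_2/\varphi_1=\pm1$ at these pairs. One of the two values, say
$\epsilon$, is taken on a set of positive measure. Then $p_2\equiv\epsilon p_1$.
Therefore, $\varphi_2=\epsilon\varphi_1$ almost everywhere in $\Gamma_0$, and hence
almost everywhere in $\cH$. Thus, $q_2=\epsilon q_1$.

\subsection{The case $q_2=-q_1$ is impossible}

Suppose that $\epsilon=-1$. Let $\varphi$, $v_j$ and $Y$ correspond to $q=q_1$.

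\emph{Step 1: a relation between single and double scattering.} Put
$v_{o}=v_1+v_3+\cdots$ and $v_{e}=v_2+v_4+\cdots$. Then $v^{(1)}=v_e-v_o$ and
$v^{(2)}=v_e+v_o$. By (\ref{3.17}),
\[
v_e=b\,v_o,\qquad b=\frac{P_2+P_1}{P_2-P_1}.
\]
The denominator has the leading coefficient $-2p_1$, and the numerator has a lower
degree. Hence, locally uniformly on $\{p_1\neq0\}$,
\[
b=\frac{g}{2\kappa}+\frac{b_2}{\kappa^2}+O(\kappa^{-3}),
\]
where $p_1g$ and $p_1^2b_2$ are analytic on $\cH$. For almost every $c\in\Gamma_0$
the function $b=(r+1)/(r-1)$ is odd in $\kappa$ by (\ref{3.15}). Therefore,
$b_2\equiv0$.

For real $\kappa\to+\infty$, (\ref{3.2})--(\ref{3.4}) give $v_1=O(\kappa^{-1})$,
$v_o=v_1+O(\kappa^{-3})$ and $v_e=v_2+O(\kappa^{-4})$. Thus,
\begin{equation}
\kappa^2\E Y^2=g\,\kappa\E Y+O(\kappa^{-2})\quad
\text{locally uniformly on }\{p_1\neq0\}. \label{3.18}
\end{equation}
By Lemma 2, $\varphi^2=g\varphi$. So $g\not\equiv0$, and at almost every pair
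either $\varphi=0$ or $\varphi=g$.

Consider any open subset of $\{p_1\neq0\}$ in which $\varphi=g$ almost everywhere.
There (\ref{3.18}) can be written as
\[
\kappa^3\Var Y+\kappa(\kappa\E Y-\varphi)^2+g\,\kappa(\kappa\E Y-\varphi)
=O(\kappa^{-1}).
\]
We drop the second term and apply Lemma 2. In this open set we obtain
\begin{equation}
c_0\,\rho\,(\partial_ng)^2+gA_2\leq0 \label{3.19}
\end{equation}
in the sense of distributions. We will show that (\ref{3.19}) fails near the edge
of the support of $\varphi$.

\emph{Step 2: the edge of the support.} Let $\Theta=p_1\cdot(p_1g)\not\equiv0$. For
almost every $(a,\alpha)$ we have $\Theta(a,\alpha,\cdot)\not\equiv0$. Near such a
point choose $n_0>0$ so that $a^2+n_0^2<B^2$, $\Theta\neq0$ at $n=\pm n_0$, and
$\varphi=0$ in a neighborhood of $\{|n|\geq n_0\}$. By the Weierstrass preparation
theorem, the zeros of $\Theta$ near $[-n_0,n_0]$ are the roots of a monic polynomial
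in $n$ with real analytic coefficients. Outside of a proper analytic subset of the
variables $(a,\alpha)$, the number of its distinct roots is locally constant, and
the roots are analytic.

Since the discarded sets are null, there is an open rectangle $O$ in the variables
$(a,\alpha)$ with the following properties. The function $\varphi$ is not zero
almost everywhere in $O\times(-n_0,n_0)$. The zeros of $\Theta$ there form finitely
many disjoint analytic graphs over $O$, and $p_1$ and $p_1g$ have constant orders of
vanishing along each graph. These graphs divide $O\times(-n_0,n_0)$ into cells. In
each cell $g$ is analytic and nonzero, and $\varphi/g\in\{0,1\}$.

We use two known facts. The Radon transform of a compactly supported function in
$L^2(\R^2)$ belongs to $H^{1/2}$ in the variables $(\alpha,n)$
\cite[Section II.5]{Nat}. An integer valued function of class $H^{1/2}_{loc}$ on a
connected open set is constant \cite[Appendix B]{BBM}. Hence, in each cell
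$\varphi/g$ depends only on $a$. By (A2), this function of $a$ is locally constant
outside of a discrete set. So, after shrinking $O$, the function $\varphi/g$ is
constant in every cell, and it equals 1 in at least one cell.

In the top cell $\varphi=0$. Let $n=h(a,\alpha)$ be the upper boundary of the highest
cell in which $\varphi=g$, and put $d=h-n$. Near this graph $g=d^Ng_0$, where $N$ is
an integer and $g_0$ is analytic and nonzero. Since $\varphi$ is bounded, $N\geq0$.
If $N=0$, then $\varphi/g$ would jump from 1 to 0 across the graph, contrary to the
two facts above. Thus,
\begin{equation}
\varphi=0\ \text{ for }d<0,\qquad \varphi=g=d^Ng_0\ \text{ for small }d>0,\qquad
N\geq1. \label{3.20}
\end{equation}

\emph{Step 3: the contradiction.} By (\ref{2.4}), the function $q(m+te)$ is
annihilated by $\partial_\alpha-n\partial_t+t\partial_n$. Hence, in the sense of
distributions,
\begin{equation}
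\partial_n\mu_{j+1}=-\partial_\alpha\mu_j-jn\mu_{j-1},\qquad j\geq0. \label{3.21}
\end{equation}
All $\mu_j$ vanish for large $n$. By (\ref{3.20}) and induction, they all vanish for
$n>h$. Since polynomials are dense on a bounded interval, $q$ vanishes on almost
every line with $n>h$. This means that
\begin{equation}
z\cdot\nu(\alpha)\leq h(z_3,\alpha)\qquad\text{if }z\in\supp q,\ (z_3,\alpha)\in O.
\label{3.22}
\end{equation}
By (\ref{3.20}) and compactness, each line with $n=h(a,\alpha)$ contains a point
$z\in\supp q$. At this point (\ref{3.22}) is an equality. So the $\alpha$-derivatives
of the two sides agree, that is, $z\cdot e=h_\alpha$. Since $z\in\Omega$,
\begin{equation}
B^2-a^2-h^2-h_\alpha^2=B^2-|z|^2>0. \label{3.23}
\end{equation}

Now integrate (\ref{3.21}) in $n$ for $j=0,1$. For small $d>0$ we get
$\mu_j=2d^Ng_j$, $j=0,1,2$, where $g_j$ is analytic and $g_j=h_\alpha^jg_0$ at
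$d=0$. By (\ref{3.10}),
\[
4\rho A_2=2N(N-1)(1+h_a^2)(B^2-a^2-h^2-h_\alpha^2)\,g_0\,d^{N-2}+O(d^{N-1}).
\]
Together with (\ref{3.23}) this gives $gA_2\geq-Cd^{2N-1}$. On the other hand,
$(\partial_ng)^2=N^2g_0^2d^{2N-2}(1+O(d))$. So the left hand side of (\ref{3.19}) is
positive for small $d>0$. This contradiction shows that $\epsilon=1$. $\square$

\section{Proof of Theorem 2}

\subsection{The expansion of the data}

Put $a_2=\varphi^2/2-A_2$ and $a_3=\varphi A_2+V/2-\varphi^3/6$. By Lemma 1, for
$\kappa=ik$ and $k\to\infty$
\[
\kappa v=-\varphi-\frac{ia_2}{k}+\frac{\kappa\hat w(\kappa)-a_3}{k^2}+o(k^{-2}),
\qquad \hat w(\kappa)=o(1).
\]
Since $|\kappa v|=4\pi\rho kf$, we obtain $\psi=|\varphi|$. As
$\varphi\in C^4(\cP)$, the function $\psi$ has the stated smoothness. Furthermore,
\[
k^2\big[(4\pi\rho kf)^2-\psi^2\big]
=a_2^2+2\varphi\big(a_3-\re(\kappa\hat w(\kappa))\big)+o(1).
\]
Let $\hat\eta(\tau)=\int\eta(s)e^{-is\tau}ds$. As $K\to\infty$,
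\[
\frac1K\int_0^\infty\eta\Big(\frac kK\Big)ik\,\hat w(ik)\,dk
=-\int_0^\infty w\Big(\frac\tau K\Big)\hat\eta'(\tau)\,d\tau\to w(0)=A_3.
\]
Hence, the second limit (\ref{2.6}) exists and
\begin{equation}
\Lambda=a_2^2+2\varphi(a_3-A_3)
=A_2^2-2\varphi A_3-\frac{\varphi^4}{12}+\varphi^2A_2+\varphi V. \label{4.1}
\end{equation}

Near a point of $\cP$, the functions $\varphi/|x-y|$ and $I_0/2$ are of class $C^4$
in $\R^3\times\R^3$, and they coincide if $|x|,|y|\geq B$. So their derivatives up to
order four coincide on $\cP$. Since $(\nabla_x\cdot\nabla_y)^jI_0=I_j$, we get
$D_j\varphi=I_j/2$. On a component $U$ we have $\varphi=\sigma_U\psi$ with a constant
$\sigma_U=\pm1$. Hence, by (\ref{3.5}),
\[
A_2^2-2\varphi A_3=\frac{\rho^4}{4}(D_1\psi)^2-\rho\,\psi D_1\psi
-\frac{\rho^3}{4}\,\psi D_2\psi.
\]
Now (\ref{2.7}) and (\ref{4.1}) give $H=\varphi^2A_2+\varphi V$, that is,
\begin{equation}
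\frac{H}{\rho^2\psi^2}=\frac{I_1}{4}+\sigma_U\frac{V}{\rho^2\psi}\qquad
\text{in }U. \label{4.2}
\end{equation}

\subsection{Proof of (\protect\ref{2.9})}

We have to show that $\sgn J_U=\sigma_U$. The kernel $\gamma$ is the Green function
of $-d^2/ds^2$ on $(0,1)$ with Dirichlet conditions, so it is positive definite.
Hence, the continuous function $V$ is nonnegative. If $V=0$, then $I_0=0$ and
$\nabla q=0$ on the chord, and so $\varphi=0$ and $d\varphi=0$ at this pair. In
particular, $V>0$ in $U$. Since $I_1$ is bounded, (\ref{4.2}) shows that $J_U$
exists in $[-\infty,\infty]$. Let $\partial U$ be the boundary of $U$ in $\cP$. On it
$\varphi=0$.

Suppose first that $d\varphi\neq0$ at some point of $\partial U$. Near this point
$\{\varphi=0\}$ is a hypersurface, one side of which lies in $U$. There $V$ is bounded
from below by a positive number, and $\psi$ is comparable with the distance to the
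hypersurface. Hence, $J_U=\sigma_U\cdot\infty$.

Suppose now that $d\varphi=0$ on $\partial U$. By (\ref{4.2}) it suffices to prove
that
\begin{equation}
\int_UI_1\,de\,dm=0. \label{4.3}
\end{equation}
We have $|z|^2\Delta=L+(z\cdot\nabla)^2+z\cdot\nabla$, where $L$ is the sum of the
squares of the three generators of rotations. Let $L'$ be the same operator for the
action of rotations on lines. Let $\cE=m\cdot\nabla_m$, and let $\Delta_m$ be the
Laplacian in the plane $e^\perp$. Then $XL=L'X$, $X\Delta=\Delta_mX$ and
$X(z\cdot\nabla)=(\cE-1)X$. By (\ref{3.9}),
\[
I_1=2\rho^{-3}\mathcal A\varphi,\qquad \mathcal A=B^2\Delta_m-L'-\cE^2+\cE.
\]
The formal adjoint with respect to $de\,dm$ is
$\mathcal A^*=B^2\Delta_m-L'-(\cE+2)(\cE+3)$. Put $\lambda=B^2-|m|^2=\rho^2/4$. Then
$L'\lambda^{-3/2}=0$, $(\cE+3)\lambda^{-3/2}=3B^2\lambda^{-5/2}$, and
\[
\Delta_m\lambda^{-3/2}=\operatorname{div}_m(3m\lambda^{-5/2})
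=3(\cE+2)\lambda^{-5/2}.
\]
Therefore, $\mathcal A^*\rho^{-3}=0$.

Let $\tilde\varphi=\varphi$ in $U$ and $\tilde\varphi=0$ elsewhere. Since $\varphi$
and $d\varphi$ vanish on $\partial U$, we have $\tilde\varphi\in C^{1,1}_{loc}(\cP)$,
and $\mathcal A\tilde\varphi=0$ almost everywhere outside of $U$. Let
$\chi_\varepsilon=\chi(\lambda/\varepsilon)$, where $\chi$ is smooth, $\chi=0$ on
$(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. Then
\[
\int_U\chi_\varepsilon I_1\,de\,dm
=2\int_{\cP}\tilde\varphi\,\mathcal A^*(\chi_\varepsilon\rho^{-3})\,de\,dm.
\]
The last integrand is supported in the set $\varepsilon\leq\lambda\leq2\varepsilon$,
which has measure $O(\varepsilon)$. There
$\mathcal A^*(\chi_\varepsilon\rho^{-3})=O(\varepsilon^{-7/2})$. Also
$\tilde\varphi=O(\varepsilon^4)$ there, because $|q(z)|\leq C(B-|z|)^4$. Letting
$\varepsilon\to0$, we obtain (\ref{4.3}).

Thus $Xq=2\sigma\psi$ on $\cP$. Restricting this to $\cH$ and inverting the Radon
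transform, we obtain (\ref{2.9}). $\square$

\section{Proof of Lemma 1}

We first show that expansions of the required form exist in $\C_+$. Then we compute
their coefficients on the real axis.

Put $r_1=|z-x|$, $r_2=|z-y|$ and $\Phi(z)=r_1+r_2$. For $t>\rho$, parametrize the
ellipsoid $\{\Phi=t\}$ by
\begin{equation}
z(t,\omega)=m+\frac t2(\omega\cdot e)e+\frac\delta2\big(\omega-(\omega\cdot e)e\big),
\qquad \delta=\sqrt{t^2-\rho^2},\quad\omega\in S^2. \label{5.1}
\end{equation}
In these prolate spheroidal coordinates $dz/(r_1r_2)=dt\,d\omega/2$. Hence,
\begin{equation}
v_1=\frac{\rho}{4\pi}\int\frac{q\,e^{-\kappa(\Phi-\rho)}}{r_1r_2}\,dz
=\frac\rho2\int_\rho^\infty M(t)e^{-\kappa(t-\rho)}\,dt,\qquad
M(t)=\frac1{4\pi}\int_{S^2}q(z(t,\omega))\,d\omega. \label{5.2}
\end{equation}
Here $M(\rho)=I_0$, and $M(t)=0$ for $t>4B$. If $t$ and $\delta$ are treated as
independent variables, the last integral is a $C^4$ function $F(t,\delta)$ which is
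even in $\delta$. The formula
$\partial F/\partial(\delta^2)=\frac12\int_0^1F_{\delta\delta}(t,s\delta)\,ds$,
applied twice, shows that $F$ is of class $C^2$ in $(t,\delta^2)$. So
$\|M\|_{C^2[\rho,\infty)}\leq C(B)\|q\|_{C^4}$. Two integrations by parts give the
estimate of $\kappa v_1-\varphi$. They also give (\ref{3.7}) with
$w(\tau)=\rho M''(\rho+\tau)/2$ and with $\rho M'(\rho)/2$ in place of $A_2$.

Let now $j\in\{2,3,4\}$ and $\kappa>0$. Write $q(z)=\int\hat q(\xi)e^{i\xi\cdot z}d\xi$.
Since $q\in H^4(\R^3)$, we have $(1+|\xi|^2)\hat q\in L^1$. By (\ref{3.3}),
\begin{equation}
v_j=\frac1{j!}\int_{[0,1]^j}\int_{\R^{3j}}\E\big[T^je^{-TQ}\big]
\prod_{l=1}^j\hat q(\xi_l)e^{i\xi_l\cdot\ell(s_l)}\,d\xi\,ds,\qquad
Q=\sum_{l,l'}\gamma(s_l,s_{l'})\,\xi_l\cdot\xi_{l'}. \label{5.3}
\end{equation}
Here $0\leq Q\leq C\sum|\xi_l|^2$. Put $W_1(p)=J_0(\sqrt{Qp})$, where $J_0$ is the
Bessel function, and $W_j(p)=\int_0^pW_{j-1}$. A classical Laplace transform gives
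\[
e^{-\kappa\rho}\,\E\big[Te^{-TQ}\big]
=\frac\rho2\,\frac{e^{-\rho\sqrt{\kappa^2+Q}}}{\sqrt{\kappa^2+Q}}
=\frac\rho2\int_\rho^\infty W_1(t^2-\rho^2)e^{-\kappa t}\,dt.
\]
Applying $-\frac1{2\kappa}\partial_\kappa$ repeatedly, we get
\[
\E\big[T^je^{-TQ}\big]=\frac{\rho}{2\cdot4^{j-1}}\int_0^\infty
W_j(\tau^2+2\rho\tau)e^{-\kappa\tau}\,d\tau.
\]
The function $J_0(\sqrt p)$ and its first derivative are bounded on $(0,\infty)$. Its
second derivative $J_2(\sqrt p)/(4p)$ is integrable there. Hence, $|W_1|\leq1$,
$|W_1'|\leq CQ$ and $\|W_1''\|_{L^1}\leq CQ$. So for $j\geq2$ the norm of $W_j$ in the
Sobolev space $W^{3,1}$ of a bounded interval is at most $C(1+Q)$.

By (\ref{5.3}), $v_j$ is therefore the Laplace transform of a function
$w_j\in W^{3,1}_{loc}[0,\infty)$ of polynomial growth. By (\ref{3.1}), $v_j$ is also
the Laplace transform of a compactly supported measure. So $w_j$ has compact support,
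and the representation holds for all complex $\kappa$. Three integrations by parts and
the Riemann--Lebesgue lemma show that in $\C_+$ the function $v_j$ is a cubic
polynomial in $1/\kappa$ plus $o(|\kappa|^{-3})$. The sum of the terms with $j\geq5$
is $O(|\kappa|^{-4})$ by (\ref{3.2}).

It remains to find the coefficients. Let $\kappa\to+\infty$. Each component of
$\sqrt{2T}\beta_s$ has the conditional variance $2Ts(1-s)$. Hence, Taylor's formula and
(\ref{3.4}) give
\[
v_1=I_0\,\E T+I_1\,\E T^2+\frac{I_2}2\,\E T^3+o(\kappa^{-3})
=\frac\varphi\kappa+\frac{A_2}{\kappa^2}+\frac{A_3}{\kappa^3}+o(\kappa^{-3}).
\]
Since $\kappa\hat w(\kappa)\to w(0)$, it follows that $\rho M'(\rho)/2=A_2$ and
$w(0)=A_3$. Next,
\begin{equation}
Y=TI_0+T\sqrt{2T}\int_0^1\nabla q(\ell(s))\cdot\beta_s\,ds+Y',\qquad
\E|Y'|^2=O(\kappa^{-4}). \label{5.4}
\end{equation}
The first two terms are uncorrelated. So $\Var Y=V\kappa^{-3}+o(\kappa^{-3})$ by
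(\ref{3.4}) and (\ref{3.6}). Therefore,
\[
v_2=\frac{v_1^2+\Var Y}{2}=\frac{\varphi^2}{2\kappa^2}
+\frac{\varphi A_2+V/2}{\kappa^3}+o(\kappa^{-3}).
\]
Similarly, $v_3=\varphi^3/(6\kappa^3)+o(\kappa^{-3})$ and $v_4=O(\kappa^{-4})$. This
proves (\ref{3.8}). Note that these expansions on the real axis are locally uniform on
$\cP$. $\square$

\section{Proof of Lemma 2}

All potentials in this section are supported in a fixed ball $\Omega'=\{|z|<B'\}$,
$B'<B$. Since $\rho^2s(1-s)=B^2-|\ell(s)|^2$ and $\rho\leq 2B$, there is
$\zeta\in C_0^\infty(0,1)$ such that for all pairs $\zeta(s)=1$ whenever
$|\ell(s)|\leq(B+B')/2$. Consider the centered Gaussian variable
\[
\Xi=-\int_0^1\zeta''(s)\,\nu\cdot\beta_s\,ds.
\]
Since $\gamma$ is the Green function of $-d^2/ds^2$, we have
\[
\E[\Xi\beta_s]=\zeta(s)\nu,\qquad \E\,\Xi^2=\|\zeta'\|_{L^2}^2=:\frac1{c_0},\qquad
\E[\Xi\,|\,\beta_s]=\frac{\zeta(s)\,\nu\cdot\beta_s}{s(1-s)}.
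\]
We claim that, in the sense of distributions on $\cH$,
\begin{equation}
\kappa(\kappa\E Y-\varphi)\to A_2,\qquad
\kappa^{3/2}\E[Y\Xi]\to\sqrt\rho\,\partial_n\varphi. \label{6.1}
\end{equation}
For smooth $q$ this follows from Lemma 1 and (\ref{5.4}). All terms in (\ref{6.1}) are
linear in $q$, and the right hand sides are continuous from $L^1$ to distributions. By
mollification, it is therefore enough to prove that for each $\chi\in C_0^\infty(\cH)$
and large $\kappa$
\begin{equation}
\Big|\int\chi\,\kappa(\kappa\E Y-\varphi)\,dc\Big|
+\Big|\int\chi\,\kappa^{3/2}\E[Y\Xi]\,dc\Big|
\leq C\|q\|_{L^1}+\frac C\kappa\|q\|_{L^\infty}. \label{6.2}
\end{equation}

For a smooth function $\theta(c,s)$ supported in $\supp\chi\times\supp\zeta$, put
\[
\Psi_\theta(\xi)=\iint\theta(c,s)\,q\big(\ell(s)+\sqrt{\rho s(1-s)}\,\xi\big)\,ds\,dc,
\qquad\xi\in\R^3.
\]
For fixed $\alpha$ the map $(a,n,s)\mapsto\ell(s)$ is a diffeomorphism onto $\Omega$.
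If $|\xi|\leq\xi_0$ and $\xi_0$ is small, then the perturbed map is still a
diffeomorphism near the support of $\theta$. Taking the argument of $q$ as the new
variable, we get
\begin{equation}
\|\Psi_\theta\|_{C^2(|\xi|\leq\xi_0)}\leq C\|\theta\|_{C^2}\|q\|_{L^1}. \label{6.3}
\end{equation}
We also take $\xi_0$ so small that $\zeta(s)=1$ whenever the argument of $q$ lies in
$\Omega'$.

The variable $\tau=2\kappa T/\rho$ has mean 1 and the density $\Pi_{\rho\kappa}$, where
\[
\Pi_\lambda(\tau)=\sqrt{\lambda/2\pi}\;\tau^{-3/2}e^{-\lambda(\tau-1)^2/2\tau}.
\]
Each moment of $\Pi_\lambda$ is bounded for $\lambda\geq1$. Let $\rho\geq2\rho_0>0$ on
$\supp\chi$. Then $|\partial_\rho^j\Pi_{\rho\kappa}|\leq C\,\Pi_{\rho_0\kappa}$ there
for $j\leq2$. Hence, the functions
\[
\theta_\tau=\tfrac12\,\chi\,\rho\,\zeta(s)\,\tau\,\Pi_{\rho\kappa}(\tau),\qquad
\theta_\tau^*=\theta_\tau\,\nu/\sqrt{s(1-s)}
\]
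have $C^2$ norms in $(c,s)$ not exceeding $C\tau\Pi_{\rho_0\kappa}(\tau)$.

For fixed $s$ write $\beta_s=\sqrt{s(1-s)}\,Z$, where $Z$ is a standard Gaussian vector.
Then $\sqrt{2T}\beta_s=\sqrt{\rho s(1-s)}\,\xi$ with $\xi=\sqrt{\tau/\kappa}\,Z$. The
indicator of the event $|\xi|>\xi_0$ is at most $C\tau^2|Z|^4/\kappa^2$. Therefore, up
to errors $O(\kappa^{-2})\|q\|_{L^\infty}$,
\begin{align*}
\int\chi\,(\kappa\E Y-\varphi)\,dc&=\int_0^\infty
\E\big[(\Psi_{\theta_\tau}(\xi)-\Psi_{\theta_\tau}(0))\,1_{|\xi|\leq\xi_0}\big]\,d\tau,\\
\int\chi\,\kappa\E[Y\Xi]\,dc&=\int_0^\infty
\E\big[Z\cdot\Psi_{\theta^*_\tau}(\xi)\,1_{|\xi|\leq\xi_0}\big]\,d\tau,
\end{align*}
where the expectations on the right are taken with respect to $Z$. By the symmetry
$Z\to-Z$, the linear Taylor term does not contribute to the first line, and the constant
term does not contribute to the second one. By (\ref{6.3}), the right hand sides are
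$O(\kappa^{-1})\|q\|_{L^1}$ and $O(\kappa^{-1/2})\|q\|_{L^1}$ respectively. This proves
(\ref{6.2}) and (\ref{6.1}).

By the Cauchy--Schwarz inequality, wherever $\varphi$ is smooth,
\[
\frac{\kappa^3}{c_0}\Var Y\geq\big(\kappa^{3/2}\E[Y\Xi]\big)^2\geq
2\sqrt\rho\,\partial_n\varphi\cdot\kappa^{3/2}\E[Y\Xi]-\rho(\partial_n\varphi)^2.
\]
Together with (\ref{6.1}) this gives (\ref{3.12}).

Finally, the second limit in (\ref{3.11}) holds for smooth potentials by section 5. Let
$\tilde q$ be a mollification of $q$, and let $\tilde Y$ and $Y^*$ correspond to
$\tilde q$ and $|q-\tilde q|$. We have $|Y-\tilde Y|\leq Y^*$, and each of
$\kappa|Y|$, $\kappa|\tilde Y|$, $\kappa Y^*$ is at most $C\tau$. Hence,
\[
\kappa^2|\E Y^2-\E\tilde Y^2|\leq C\,\E[\tau\kappa Y^*]\leq C(\kappa\E Y^*)^{1/2}.
\]
By (\ref{6.1}), $\lim\int\chi\,\kappa\E Y^*\,dc\leq C\|q-\tilde q\|_{L^1}$ for
$\chi\geq0$. Since this is arbitrarily small, the second limit in (\ref{3.11}) holds
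for $q$. $\square$

\section{Proof of Lemma 3}

Let $\supp q\subset\Omega'=\{|z|<B'\}$, $B'<B$. By (\ref{3.2}),
$\kappa\sum_{j\geq3}|v_j|\to0$ in $\C_+$, and the bilinear forms $\kappa v_2$ are
uniformly bounded on $L^2(\Omega')\times L^2(\Omega')$. For smooth potentials
$\kappa v_2\to0$ by Lemma 1. By density, this is also true for $q$. So (A1) amounts to
the statement that
\begin{equation}
\kappa v_1\to\varphi\quad\text{as }\kappa\to\infty\text{ in }\C_+ \label{7.1}
\end{equation}
for almost every pair in $\cH$.

\subsection{Potentials of bounded variation}

For fixed $\alpha$, the function $\varphi$ is obtained by integrating $q\in BV(\R^3)$
along parallel lines. So it has bounded variation in $(a,n)$, which implies (A2).

We show that for almost every pair the function $M$ in (\ref{5.2}) has an integrable
derivative on $(\rho,\infty)$. Let $\mathbf b=\partial_tz(t,\omega)$, see (\ref{5.1}).
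This is a smooth vector field outside of the chord. Let $d_c(z)$ be the distance from
$z$ to the line $c$. Since $d_c\leq\delta/2$, we have $|\mathbf b|\leq t/\delta\leq C/d_c$
in $\Omega$. On $(\rho,\infty)$, the distribution $M'$ is the image under $\Phi$ of the
measure
\begin{equation}
\frac{\mathbf b\cdot Dq}{2\pi r_1r_2}. \label{7.2}
\end{equation}
This follows by differentiation for smooth $q$, and by mollification in general. Since
$d_c(z)^2=(a-z_3)^2+(n-z\cdot\nu)^2$, the integral $\int_{\cH}dc/d_c(z)$ is bounded
uniformly in $z$. By Fubini's theorem, the measure (\ref{7.2}) is finite for almost
every $c$.

Write $Dq=\vartheta|Dq|$ with $|\vartheta|=1$. For fixed $z\in\Omega$, the function
$c\mapsto\nabla\Phi(z)\times\vartheta(z)$ is analytic on $\cH$. It is not identically
zero, because $\nabla\Phi(z)\to2(z-x)/|z-x|$ as $y\to x$, and these limits are not all
parallel. Hence, for almost every $c$ we have $\nabla\Phi\times\vartheta\neq0$ almost
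everywhere with respect to $|Dq|$. Fix such a pair.

By the coarea formula in $BV$ and De Giorgi's theorem \cite[Theorems 3.40, 3.59]{AFP},
$|Dq|$ is the integral over $\lambda\in\R$ of the area measures of the reduced boundaries
of the sets $\{q>\lambda\}$. For almost every $\lambda$ this boundary is rectifiable and
has the normal $\vartheta$. So the tangential gradient of $\Phi$ on it is nonzero almost
everywhere. By the coarea formula on rectifiable sets \cite[Theorem 2.93]{AFP}, its
intersection with the preimage under $\Phi$ of a null set has zero area. Therefore, the
measure $M'$ is absolutely continuous.

Thus $M'\in L^1(\rho,\infty)$ for almost every pair. Integration by parts in (\ref{5.2})
shows that $\kappa v_1$ has a limit as $\kappa\to\infty$ in $\C_+$. For real $\kappa$, the
functions $\kappa v_1$ are uniformly bounded by (\ref{3.3}), (\ref{3.4}), and they tend to
$\varphi$ as distributions by Lemma 2. So the limit equals $\varphi$ almost everywhere,
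which is (\ref{7.1}).

\subsection{Bounded potentials}

Let $\|\cdot\|_s$ be the norm in $H^s(\R^3)$, and let $\|\cdot\|$ be the norm in
$L^2(S\times S)$. For $g$ supported in $\Omega$, the Fourier slice theorem gives
\begin{equation}
\int_{S^2}\|Xg(e,\cdot)\|^2_{H^{s+1/2}(e^\perp)}\,de\leq C\|g\|_s^2, \label{7.3}
\end{equation}
see \cite[Section II.5]{Nat}. With $s=0$ this implies (A2) for almost every axis. By
(\ref{3.13}), it remains to prove (\ref{7.1}) for almost every pair in $\cP$. The entire
function $\kappa v_1$ is $O(|\kappa|)$ in $\C_+$, and it is real for real $\kappa$. By the
Phragm\'{e}n--Lindel\"{o}f theorem it is enough to consider $\kappa=ik$, $k\to+\infty$.

\emph{Step 1: an estimate at one frequency.} Let $b(x,y,z)$ and all its $z$-derivatives be
bounded for $(x,y)\in\cP$ and $z$ in any compact subset of $\Omega$. We claim that for
$g\in C_0^\infty(\Omega')$ and $k\geq1$
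\begin{equation}
\Big\|k\int g\,b\,e^{-ik\Phi}\,dz\Big\|\leq C\|g\|_{-1/2}. \label{7.4}
\end{equation}
Fix $\chi\in C_0^\infty(\Omega)$ with $\chi=1$ in $\Omega'$. Expand $\chi b$ in a Fourier
series in $z$. The coefficients decay rapidly, uniformly in $(x,y)$, whereas multiplication
by $e^{i\xi\cdot z}$ has the norm $O((1+|\xi|)^{1/2})$ in $H^{-1/2}$. So we may assume that
$b=1$.

For a smooth function $\theta(x,z)$ on $S\times\R^3$ vanishing for $z\notin\supp\chi$, let
$\Sigma_\theta:L^2(S)\to L^2(\R^3)$ be the operator with the kernel
$\theta(x,z)e^{-ik|x-z|}$. For $x\neq x'$ on $S$, the function
$(|x-z|-|x'-z|)/|x-x'|$ has uniformly bounded $z$-derivatives on $\supp\chi$. Its gradient
is bounded away from zero there, because $x\mapsto(x-z)/|x-z|$ is a diffeomorphism of $S$
onto $S^2$. Integration by parts shows that the kernel of $\Sigma_\theta^*\Sigma_\theta$ is
$O((1+k|x-x'|)^{-3})$. By Schur's test, the norm of $\Sigma_\theta$ is $O(1/k)$.

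The operator $k^{-1}(\Delta+k^2)\Sigma_\chi$ has the form
$\Sigma_{\theta_1}+k^{-1}\Sigma_{\theta_2}$. Hence, $W(D)^{-1/2}\Sigma_\chi$ also has the
norm $O(1/k)$, where $W(D)$ is the Fourier multiplier with the symbol
\[
W(\xi)=\big(1+k^{-2}(|\xi|^2-k^2)^2\big)^{-1}.
\]
The function $\int ge^{-ik\Phi}dz$ of $(x,y)$ is the kernel of
$\Sigma_\chi^{\,t}\,g\,\Sigma_\chi$, where $t$ denotes the transpose. Computing
Hilbert--Schmidt norms, we get
\[
\Big\|\int ge^{-ik\Phi}dz\Big\|^2\leq\frac{C}{k^4}\big\|W(D)^{1/2}gW(D)^{1/2}\big\|_{HS}^2
=\frac{C'}{k^4}\int|\hat g(\xi)|^2(W*W)(\xi)\,d\xi.
\]
Since $W$ is radial, bipolar coordinates give
\[
(W*W)(\xi)\leq\frac{2\pi}{|\xi|}\Big(\int_0^\infty W(r)\,r\,dr\Big)^2\leq\frac{Ck^2}{|\xi|}.
\]
Also, $\int|\hat g|^2|\xi|^{-1}d\xi\leq C\|g\|_{-1/2}^2$ for $g$ supported in $\Omega$. This
proves (\ref{7.4}).

\emph{Step 2: a maximal estimate.} Put $\mathcal B_kg=ik\,v_1[g](ik)$. By (\ref{5.2}),
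\[
\partial_k\mathcal B_kg=\frac{\mathcal B_kg}{k}
+\frac{k\rho}{4\pi}\int g\,\frac{\Phi-\rho}{r_1r_2}\,e^{-ik(\Phi-\rho)}\,dz.
\]
So (\ref{7.4}) gives
$\|\mathcal B_kg\|+\|\partial_k\mathcal B_kg\|\leq C\|g\|_{-1/2}$. Next, we have
\[
\frac{\Phi-\rho}{r_1r_2}=\frac{|\nabla\Phi|^2}{\Phi+\rho},\qquad
|\nabla\Phi|^2e^{-ik\Phi}=-k^{-2}\Delta e^{-ik\Phi}-ik^{-1}(\Delta\Phi)e^{-ik\Phi},
\]
where the first identity is the law of cosines. Integrating by parts and using (\ref{7.4})
again, we also get
\[
\|\partial_k\mathcal B_kg\|\leq Ck^{-1}\|g\|_{-1/2}+Ck^{-2}\|g\|_{3/2}.
\]
On the interval $[K,2K]$ we have $\sup|F|^2\leq K^{-1}\int|F|^2+2\int|F||F'|$. Therefore,
for $K\geq1$
\begin{equation}
\Big\|\sup_{K\leq k\leq2K}|\mathcal B_kg|\Big\|^2\leq C\|g\|_{-1/2}
\min\Big(\|g\|_{-1/2}+\frac{\|g\|_{3/2}}{K},\ K\|g\|_{-1/2}\Big). \label{7.5}
\end{equation}

\emph{Step 3: convergence.} Let $\lambda$ and $K$ run over $1,2,4,\dots$. Multiply a smooth
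Littlewood--Paley decomposition of $q$ by a function in $C_0^\infty(\Omega')$ which equals 1
on $\supp q$. We obtain $q=\sum g_\lambda$, where
$\|g_\lambda\|_s\leq C_s\lambda^s\varepsilon_\lambda$ and $\sum\varepsilon_\lambda^2<\infty$.
Let $q_K$ be the sum of the terms with $\lambda\leq K^{1/8}$. Since $q$ is bounded,
$\|q_K\|_{C^4}\leq CK^{1/2}$. By Lemma 1 and by (\ref{7.3}) with $s=-1/2$,
\[
\sup_{K\leq k\leq2K}\big|\mathcal B_kq_K-\tfrac12Xq_K\big|\leq CK^{-1/2},\qquad
\|X(q-q_K)\|\leq CK^{-1/16}.
\]
To each of the remaining terms $g_\lambda$ we apply (\ref{7.5}). The result is
\[
\Big\|\sup_{K\leq k\leq2K}|\mathcal B_kq-\varphi|\Big\|\leq CK^{-1/16}
+C\sum_\lambda\min\Big(\frac\lambda K,\frac K\lambda\Big)^{1/2}\varepsilon_\lambda.
\]
By Young's inequality, the right hand side is square summable in $K$. Hence, the supremum on
the left tends to zero almost everywhere in $\cP$. This proves (\ref{7.1}). $\square$

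\end{document}
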